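# The Reliability Function of Covert Communication over DMCs at All Throughputs

Claude

*Autonomous unpublished manuscript*

**Abstract**—A covert code over $n$ uses of a discrete memoryless channel (DMC) carries about $R\sqrt n$ nats, and its error probability can decay as $\exp(-E\sqrt n)$. We study the largest such $E$ under a variational distance or KL divergence constraint. The bounds of Tahmasbi, Bloch and Tan [ITW 2017] concern binary inputs and agree on only part of the range of $R$. We prove that, without a secret key, a random coding exponent is exact at every throughput and for every finite input alphabet. This includes the range below the critical rate, where the corresponding problem for ordinary DMCs is open. The reason is that covertness forces typical pairs of codewords to have almost disjoint supports, which makes the union bound tight. With a key, the formula remains exact for all wardens if and only if a matrix of Bhattacharyya distances is copositive. For binary inputs under variational distance, we also determine the minimum error probability to within a constant factor on both sides of the critical throughput.

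**Index Terms**—Covert communication, reliability function, error exponent, variational distance, secret key.

## I. Introduction

In covert communication, a warden must be unable to tell whether a message is being sent. The square-root law [1], [2] limits the message to $O(\sqrt n)$ nats over $n$ channel uses, and the constant was found for DMCs in [3], [4]. Tahmasbi and Bloch [5] began the study of the second-order term. Zhang, Zhou and Li [6] recently completed it for binary inputs under variational distance, and fading channels are treated in [7].

These expansions hold the error probability fixed. They do not say how small it can be made at a given throughput below capacity. Tahmasbi, Bloch and Tan [8] posed this question for binary-input DMCs and obtained bounds on the error exponent that coincide on part of the range.

A gap at low rates is familiar. For ordinary DMCs the random coding and sphere packing exponents separate below the critical rate [9], and the reliability function is not known even for the binary symmetric channel (BSC). The few models solved at all rates include binary-input channels with a cost-free symbol, due to Gallager [10], and the Poisson channel, due to Wyner [11]. With two or more non-innocent symbols, the covert problem appears to inherit the classical difficulty. The transmitter could place an arbitrary ordinary code on $\Theta(\sqrt n)$ positions and remain silent elsewhere.

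We show that covertness removes this difficulty when there is no key, and we obtain the reliability function at all throughputs for arbitrary finite alphabets. We then identify exactly the receiver channels for which the formula survives the addition of a key. Finally, in the setting of [6], we find the order of the minimum error probability itself.

The main converse has two steps. First, a warden can monitor the positions shared by many codewords, so most pairs of codewords in a keyless covert code barely overlap. Second, we apply a dichotomy to such a code. If it fails on a suitably tilted channel, the sphere packing argument gives a large error probability. If it succeeds, its own decoding sets split the pairwise errors into disjoint events, whose probabilities add. Lower bounds built from pairwise errors are classical (see [12] and its references), but they usually hold on a limited range of rates. This dichotomy has no such limit.

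Section II gives the model and the results. Section III proves the converse, and Section IV treats achievability and the role of the key. Section V proves the constant-factor result, and Section VI concludes.

## II. Model And Main Results

### A. Notation

Logarithms are natural, and $[c]^+=\max\{c,0\}$. We write $\mathbb D$, $\mathbb V$ and $\chi_2$ for KL divergence, variational distance and chi-squared divergence, and $Q(\cdot)$ for the Gaussian tail function. The $\ell_1$ norm of a vector is $|\cdot|$. We write $a\lesssim b$ if $a=O(b)$, and $a\asymp b$ if also $b=O(a)$. Positive constants $c,C$ may change from line to line.

### B. System Model

The input alphabet is $\{0,1,\dots,k\}$, and $0$ is the innocent symbol. Input $x$ produces the distribution $P_x$ at the receiver and $Q_x$ at the warden, both on finite alphabets. For a word $\mathbf x$, the product distributions are $P_{\mathbf x}$ and $Q_{\mathbf x}$. We assume the following.

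- **(A1)** $P_x\ll P_0$ and $Q_x\ll Q_0$ for all $x$.
- **(A2)** $Q_0$ is not in the convex hull of $Q_1,\dots,Q_k$.
- **(A3)** $B(x,x')\triangleq-\log\sum_y\sqrt{P_x(y)P_{x'}(y)}$ is finite for all $x,x'$.

The first two are the usual conditions for the square-root law [3], [4]. The third excludes zero-error communication, and it follows from (A1) when $k=1$. Outputs of zero probability under input $0$ are deleted.

**Definition 1.** As in [5], [6], an $(M,K,n)$ code assigns a codeword to each pair of a key in $\{1,\dots,K\}$ and a message in $\{1,\dots,M\}$. Key and message are independent and uniform, and the decoder knows the key. The largest error probability over all pairs is $P^*_{\rm err}$, and the warden's output distribution is $\widehat P$.

Fix a metric $\mathbb M\in\{\mathbb V,\mathbb D\}$ and a level $\delta>0$, with $\delta<1$ if $\mathbb M=\mathbb V$.

**Definition 2.** For $R>0$ and $R_K\in[0,\infty]$, the *reliability function* $\mathsf E(R,R_K)$ is the supremum of all $E$ for which some sequence of codes has $\mathbb M(\widehat P,Q_{\mathbf 0})\le\delta$ for large $n$ and
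$$\lim\frac{\log M}{\sqrt n}=R,\qquad \limsup\frac{\log K}{\sqrt n}\le R_K,\qquad \liminf\frac{-\log P^*_{\rm err}}{\sqrt n}\ge E .$$

### C. Types And The Warden's Gaussian Limit

The non-innocent symbols of a word are its *pulses*, and their positions form its *support*. Its *type* $t\in\mathbb R_+^k$ is defined by letting $t_x\sqrt n$ be the number of occurrences of $x$. Put
$$\psi_x(\alpha)=\log\sum_yP_x(y)^\alpha P_0(y)^{1-\alpha},\qquad \psi_t=\sum_xt_x\psi_x,\qquad D_Q(t)=\sum_xt_x\mathbb D(Q_x\|Q_0),$$
$$E_0(\rho,t)=-(1+\rho)\,\psi_t\Big(\frac1{1+\rho}\Big),\qquad E_r(t,R)=\max_{0\le\rho\le1}\{E_0(\rho,t)-\rho R\}.$$
In particular, $E_0(1,t)=2\sum_xt_xB(0,x)$.

Let $\mathbf a(z)=(Q_x(z)/Q_0(z)-1)_{x=1}^k$, let $\Sigma$ be its covariance matrix under $Q_0$, and let $\|t\|^2=t^{\mathsf T}\Sigma t$. By (A2), $\|t\|>0$ for every nonzero $t\in\mathbb R^k_+$. For $G\sim N(0,\Sigma)$ and a finite measure $\mu$ on $\mathbb R_+^k$, define
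$$L_\mu(G)=\int e^{\langle t,G\rangle-\|t\|^2/2}\,\mu(dt).$$
If $\mu$ is a probability measure, $L_\mu$ is the likelihood ratio of a mixture of the laws $N(\Sigma t,\Sigma)$ against $N(0,\Sigma)$. The corresponding divergence is
$$\Delta(\mu)=\mathbb E[1-L_\mu]^+\ \text{ if }\mathbb M=\mathbb V,\qquad \Delta(\mu)=\mathbb E[L_\mu\log L_\mu]\ \text{ if }\mathbb M=\mathbb D.$$
For a point mass at $t$ we write $\Delta(t)$, which equals $1-2Q(\|t\|/2)$ or $\|t\|^2/2$. Thus $\Delta(t)\le\delta$ if and only if $\|t\|\le\theta$, where
$$\theta=2\Gamma\triangleq2Q^{-1}\Big(\frac{1-\delta}2\Big)\ \text{ for }\mathbb V,\qquad\theta=\sqrt{2\delta}\ \text{ for }\mathbb D.$$

Both metrics are determined by the numbers $\mathbb E[\gamma-L]^+$, $\gamma>0$. Indeed, if $L\ge0$ and $\mathbb EL=1$, Taylor's formula gives
$$\mathbb E[L\log L]=\int_0^\infty\frac{\mathbb E[\gamma-L]^+-[\gamma-1]^+}{\gamma}\,d\gamma, \tag{1}$$
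with a nonnegative integrand.

**Lemma 1.** If a probability measure $\mu$ is supported on $\{t:t_0^{\mathsf T}\Sigma t\ge\|t_0\|^2\}$, then $\Delta(\mu)\ge\Delta(t_0)$.

The proof is in Appendix A.

### D. Main Results And Discussions

Define the *covert random coding exponent*
$$\mathsf E_r(R,R_K)=\sup_\mu\ \inf_{t\in\operatorname{supp}\mu}E_r(t,R), \tag{2}$$
where $\mu$ ranges over the probability measures on $\{t:D_Q(t)\le R+R_K\}$ with $\Delta(\mu)\le\delta$. Let $A$ be the $k\times k$ matrix
$$A(x,x')=B(0,x)+B(0,x')-B(x,x').$$
It is *copositive* if $\lambda^{\mathsf T}A\lambda\ge0$ for all $\lambda\in\mathbb R_+^k$.

**Theorem 1 (Reliability function).** Assume (A1)–(A3).

(a) For every $R>0$, $\mathsf E(R,0)=\mathsf E_r(R,0)$, and codes with $K=1$ suffice.

(b) If $A$ is copositive, then $\mathsf E(R,R_K)=\mathsf E_r(R,R_K)$ for every $R>0$ and $R_K\in[0,\infty]$.

(c) If $A$ is not copositive, there is a warden channel satisfying (A1) and (A2) for which $\mathsf E(R,\infty)>\mathsf E_r(R,\infty)$ for all sufficiently small $R$.

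The converses in (a) and (b) also hold for the average error probability.

**Remark 1.** The measure $\mu$ is the distribution of types in the codebook. Every type must be reliable, while the warden sees only their mixture. The constraint $D_Q(t)\le R+R_K$ is the usual resolvability requirement [3].

**Remark 2.** Part (a) says that expurgation never improves the exponent of a keyless covert code, whatever the channel. By (c), a key can do so. For example, let $P_0$ be uniform on two outputs and let $P_1,P_2$ be the rows of a BSC with crossover probability $0<p<1/2$. With $z=2\sqrt{p(1-p)}$ and $\lambda=(\frac12,\frac12)$, we get $\lambda^{\mathsf T}A\lambda=\log\frac{2\sqrt z}{1+z}<0$.

For $k=1$, write $D_P=\mathbb D(P_1\|P_0)$, $D_Q=\mathbb D(Q_1\|Q_0)$ and $\chi_2=\chi_2(Q_1\|Q_0)$.

**Corollary 1.** For binary inputs and all $R>0$, $R_K\in[0,\infty]$,
$$\mathsf E(R,R_K)=E_r(t^*,R),\qquad t^*=\min\Big\{\frac{\theta}{\sqrt{\chi_2}},\ \frac{R+R_K}{D_Q}\Big\}.$$

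*Proof.* Here $A=2B(0,1)\ge0$, so (b) applies. By Lemma 1, the smallest point in the support of a feasible $\mu$ is at most $t^*$. The point mass at $t^*$ is feasible, and $E_r$ is nondecreasing in $t$. ∎

**Remark 3.** The exponent in Corollary 1 has the form found by Gallager [10] under a weight constraint, and our proof of (b) uses the straight-line method of [9], [10]. The main new converse is (a), where no condition on $A$ is available.

For binary inputs we can go beyond the exponent. Let $\epsilon^*(n,M)$ be the smallest $P^*_{\rm err}$ subject to $\mathbb V(\widehat P,Q_{\mathbf 0})\le\delta$, with no limit on $K$. Let $r_c$ be the KL divergence from $P_0$ of the distribution proportional to $\sqrt{P_0P_1}$. Put
$$\mathcal E(w,M)=\max_{0\le\rho\le1}\{wE_0(\rho,1)-\rho\log M\},\qquad U(w,M)=w^{-\kappa}e^{-\mathcal E(w,M)}.$$
Here $\kappa=1/2$ if $\log M<wr_c$. Otherwise $\kappa=(1+\rho)/2$, with $\rho$ the maximizer.

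**Theorem 2 (Error probability to within a constant factor).** Let $k=1$, assume $\operatorname{Var}_{P_1}[\log(P_1/P_0)]>0$, and set $\ell=2\Gamma\sqrt{n/\chi_2}$. If $(\log M)/\ell$ stays in a compact subset of $(0,r_c)\cup(r_c,D_P)$, then
$$\epsilon^*(n,M)\asymp U(\ell,M).$$
In particular, below the critical throughput,
$$\epsilon^*(n,M)\asymp\frac{M}{\sqrt\ell}\Big(\sum_y\sqrt{P_0(y)P_1(y)}\Big)^{2\ell}.$$

**Remark 4.** The same prefactors occur in random coding bounds for ordinary DMCs [16], but there they cannot be matched by a converse at low rates. Theorem 2 requires the number of pulses to within $O(1)$, which is the accuracy supplied by [6].

## III. Converse For The Reliability Function (Theorem 1(a) And (b))

### A. Tilted Channels

For $\alpha\in[\frac12,1]$ let $P_{x,\alpha}=P_x^\alpha P_0^{1-\alpha}e^{-\psi_x(\alpha)}$, with $P_{0,\alpha}=P_0$. Put
$$r_t(\alpha)=\sum_xt_x\mathbb D(P_{x,\alpha}\|P_0)=\alpha\psi_t'-\psi_t,\qquad d_t(\alpha)=\sum_xt_x\mathbb D(P_{x,\alpha}\|P_x)=(\alpha-1)\psi_t'-\psi_t .$$
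For $\alpha=1/(1+\rho)$, direct calculation gives
$$d_t+\rho r_t=E_0(\rho,t),\qquad r_t-d_t=\psi_t',\qquad \partial_\rho E_0=r_t\ge0. \tag{3}$$

Let $\Lambda_{\mathbf x}=\log(P_{\mathbf x}/P_{\mathbf 0})$. For a word of type $t'$, define
$$\mathcal T_{\mathbf x}=\{\mathbf y:|\Lambda_{\mathbf x}(\mathbf y)-\sqrt n\,\psi'_{t'}(\alpha)|\le n^{3/8}\}.$$
Under $P_{\mathbf x,\alpha}$, the variance of $\Lambda_{\mathbf x}$ is $O(\sqrt n)$, so $\mathcal T_{\mathbf x}$ has probability $1-o(1)$. Hence, uniformly over words of type $t+o(1)$ and over sets $\mathcal B$,
$$P_{\mathbf x,\alpha}(\mathcal B)\le o(1)+e^{\sqrt n(r_t(\alpha)+o(1))}P_{\mathbf 0}(\mathcal B\cap\mathcal T_{\mathbf x}), \tag{4}$$
$$P_{\mathbf x,\alpha}(\mathcal B)\le o(1)+e^{\sqrt n(d_t(\alpha)+o(1))}P_{\mathbf x}(\mathcal B). \tag{5}$$
These bounds also apply to restrictions of words, whose types are still normalized by $\sqrt n$.

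### B. Codes Of A Single Type

**Proposition 1.** Consider keyless codes, along any sequence of blocklengths, with $M'=e^{\sqrt n(R+o(1))}$ codewords of a common type $t_n\to t$. Let $\mathcal S_m$ be their supports and $\epsilon_n$ their maximum error probability. Suppose that

(i) $M'^{-2}\sum_{m,m'}|\mathcal S_m\cap\mathcal S_{m'}|=o(\sqrt n)$, or

(ii) $A$ is copositive.

Then $\limsup\,(-\log\epsilon_n)/\sqrt n\le E_r(t,R)$.

*Proof.* Let $\mathcal D_m$ be the decoding sets. We use the subscript $m$ in place of $\mathbf x_m$ on $\Lambda$ and $\mathcal T$.

*1) Above the critical throughput.* Some $m$ has $P_{\mathbf 0}(\mathcal D_m)\le1/M'$. If $r_t(\alpha)<R$, then (4) gives $P_{\mathbf x_m,\alpha}(\mathcal D_m)\to0$. By (5), the exponent is then at most $d_t(\alpha)$.

Suppose $R>r_t(\frac12)$, and let $\alpha^*=\sup\{\alpha\le1:r_t(\alpha)<R\}$. By continuity the exponent is at most $d_t(\alpha^*)$. Either $\alpha^*=1$ and $d_t(\alpha^*)=0$, or $r_t(\alpha^*)=R$ and (3) applies. In both cases $d_t(\alpha^*)\le E_r(t,R)$.

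From now on take $\alpha=\frac12$, write $r=r_t(\frac12)$ and $d=d_t(\frac12)$, and assume $R\le r$. Then $t\ne0$. It suffices to bound the exponent by $d+r-R=E_0(1,t)-R$.

*2) Below the critical throughput under (i).* Suppose that $\epsilon_n\le e^{-\sqrt n(d+r-R+\gamma)}$ along a subsequence, for some $\gamma>0$. Since $r\ge R$, (5) shows that $P_{\mathbf x_m,1/2}(\mathcal D_m)\to1$ uniformly in $m$. Then (4) gives
$$P_{\mathbf 0}(\mathcal D_m\cap\mathcal T_m)\ge e^{-\sqrt n(r+o(1))}\quad\text{for every }m. \tag{6}$$

By Markov's inequality, there is $h_n=o(\sqrt n)$ such that at least half of the ordered pairs $(m,m')$ satisfy $|\mathcal S_m\cap\mathcal S_{m'}|\le h_n$. Call these pairs *good*. For large $n$ they have $m\ne m'$. Let $b$ bound all finite values of $|\log(P_x(y)/P_0(y))|$, and put
$$\lambda_n=\sqrt n\,\psi_{t_n}'(\tfrac12)-n^{3/8}-2bh_n,\qquad \mathcal H_m=\{\Lambda_m\ge\lambda_n\}.$$
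An output that lies in $\nu\ge2$ of the sets $\mathcal H_m$ lies in at least $\nu-1\ge\nu/2$ of the sets $\mathcal H_m\setminus\mathcal D_m$. Therefore
$$M'\epsilon_n\ge e^{\lambda_n}\sum_mP_{\mathbf 0}(\mathcal H_m\setminus\mathcal D_m)\ge\frac{e^{\lambda_n}}2\sum_mP_{\mathbf 0}\Big(\mathcal H_m\cap\bigcup_{m'\ne m}\mathcal H_{m'}\Big). \tag{7}$$

Fix $m$. Draw $\mathbf Y\sim P_{\mathbf 0}$, and obtain $\mathbf Y'$ by redrawing the coordinates in $\mathcal S_m$ independently from $P_0$. For each good pair $(m,m')$, define two events.

- $F_{m'}$ is the event $\mathbf Y'\in\mathcal D_{m'}\cap\mathcal T_{m'}$.
- $F'_{m'}$ has two requirements. At each $j\in\mathcal S_m\cap\mathcal S_{m'}$, the output $Y_j$ equals a prescribed symbol that is possible under both inputs at $j$; such a symbol exists by (A3). In addition, $\mathbf Y\in\mathcal T_{\mathbf x}$, where $\mathbf x$ is $\mathbf x_m$ with its pulses in $\mathcal S_{m'}$ replaced by $0$.

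The events $F_{m'}$ are disjoint as $m'$ varies, and (6) bounds their probabilities. The event $F'_{m'}$ depends only on $\mathbf Y$ restricted to $\mathcal S_m$, so it is independent of $F_{m'}$. By (4) and $h_n=o(\sqrt n)$, its probability is also at least $e^{-\sqrt n(r+o(1))}$.

On $F'_{m'}$ we have $\Lambda_m(\mathbf Y)\ge\lambda_n$, because $|\psi_x'|\le b$. On $F_{m'}\cap F'_{m'}$ we also have
$$\Lambda_{m'}(\mathbf Y)\ge\Lambda_{m'}(\mathbf Y')-2bh_n\ge\lambda_n.$$
So each good pair contributes at least $e^{-\sqrt n(2r+o(1))}$ to the last sum in (7), and these contributions add. Since $\psi_t'(\frac12)=r-d$,
$$\epsilon_n\ge e^{\sqrt n(r-d+R-2r-o(1))}=e^{-\sqrt n(d+r-R+o(1))}.$$
This contradicts the supposition.

*3) Below the critical throughput under (ii).* We use the following lemma, proved in Appendix B.

**Lemma 2.** Let $A$ be copositive, $u\in\mathbb R_+^k$ and $\gamma>0$. There is an integer $J$ such that, for large $n$, every code with $J$ words of type $u+o(1)$ has maximum error probability at least $e^{-\sqrt n(E_0(1,u)+\gamma)}$.

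Fix $0<\sigma<R/r$. Include each coordinate in a set $\mathcal I$ independently with probability $\sigma$. By Chebyshev's inequality, for some choice of $\mathcal I$ at least half of the codewords have type $\sigma t+o(1)$ on $\mathcal I$. Keep only these.

Given the output on $\mathcal I$, let $\mathcal L$ be the list of messages whose conditional error probability is below $e^{-\sqrt n((1-\sigma)(d+r)+\gamma)}$. Lemma 2, applied on the complement of $\mathcal I$, shows that $|\mathcal L|<J$. Hence some $m$ has $P_{\mathbf 0}(m\in\mathcal L)\le2J/M'$.

Since $\sigma r<R$, (4) and (5) on $\mathcal I$ give $P_{\mathbf x_m}(m\notin\mathcal L)\ge e^{-\sqrt n(\sigma d+o(1))}$. The exponent is therefore at most $d+r-\sigma r+\gamma$. Letting $\sigma\uparrow R/r$ and $\gamma\downarrow0$ finishes the proof. ∎

### C. Codewords That The Warden Can Expose

Take codes as in Definition 2, assuming only that the average error probability $\bar\epsilon_n$ has exponent at least $E$. A *class* consists of all key–message pairs with a given key and a given type. There are at most $K(n+1)^k$ classes. The warden uses two alarms.

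*First alarm, used if $R_K<\infty$.* It sounds if $Q_{\mathbf x}(\mathbf Z)>MKe^{n^{3/8}}Q_{\mathbf 0}(\mathbf Z)$ for some codeword $\mathbf x$. Its probability under $Q_{\mathbf 0}$ is at most $e^{-n^{3/8}}$. Call a pair *exposed* if its type satisfies
$$\sqrt n\,D_Q(t)>\log(MK)+2n^{3/8}.$$
By Chebyshev's inequality, such a pair triggers the alarm with probability $1-o(1)$, uniformly over bounded sets of types.

*Second alarm, used if $R_K=0$.* By (A2), there is a function $g$ with $\mathbb E_{Q_0}g=0$ and $\mathbb E_{Q_x}g\ge1$ for all $x\ne0$. Choose $\eta=\eta_n\to0$ so slowly that $\eta^6\sqrt n/\log(Kn)\to\infty$.

For each class $\mathcal C$ whose type has $|t|\le1/\eta$, let $\mathcal J_{\mathcal C}$ be the set of positions at which at least a fraction $\eta^3$ of its codewords have a pulse. Counting pulses gives $|\mathcal J_{\mathcal C}|\le\sqrt n/\eta^4$. The alarm sounds if
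$$\sum_{j\in\mathcal J_{\mathcal C}}g(Z_j)>\eta\sqrt n\quad\text{for some such class }\mathcal C.$$
By Hoeffding's inequality, its probability under $Q_{\mathbf 0}$ is at most $K(n+1)^ke^{-c\eta^6\sqrt n}\to0$. Also call a pair in $\mathcal C$ *exposed* if it has at least $2\eta\sqrt n$ pulses in $\mathcal J_{\mathcal C}$. It then triggers this alarm with probability at least $1-e^{-c\eta^6\sqrt n}$.

If $R_K>0$, set $\eta=1/n$. Now discard the pairs with error probability above $n\bar\epsilon_n$. In each class $\mathcal C$, let $\mathcal C'$ be the set of remaining pairs that are not exposed. Discard $\mathcal C'$ as well if $|\mathcal C'|<\eta|\mathcal C|$ or $|\mathcal C'|<M(n+1)^{-k-1}$. Otherwise call $\mathcal C'$ *retained*. The total discarded fraction is $o(1)$.

Suppose $R_K=0$ and $\mathcal C'$ is retained, with $|t|\le1/\eta$. Each position outside $\mathcal J_{\mathcal C}$ is used by at most a fraction $\eta^2$ of $\mathcal C'$. The mean overlap within $\mathcal C'$ is therefore at most
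$$2\eta\sqrt n+\eta^2|t|\sqrt n\le3\eta\sqrt n. \tag{8}$$

### D. Completion Of The Converse

Let $\mu_n$ put mass $1/(MK)$ at the type of each retained pair. Pass to a subsequence along which $\mu_n$ converges vaguely to a measure $\mu$ of mass at most one.

Every $t\in\operatorname{supp}\mu$ is a limit of types of retained sets $\mathcal C'$. These sets are not exposed, so $D_Q(t)\le R+R_K$. They also satisfy the hypotheses of Proposition 1, by (8) in case (a) and by assumption in case (b). Thus
$$E_r(t,R)\ge E\quad\text{for all }t\in\operatorname{supp}\mu. \tag{9}$$

It remains to check the covertness of $\mu$. Let $T_n=n^{-1/2}\sum_j\mathbf a(Z_j)$. For a codeword of type $t$, it has mean $\Sigma t$ and uniformly bounded covariance. Along types converging to $t$, it converges in law to $G+\Sigma t$.

Take a continuous, compactly supported function $h:\mathbb R^k\to[0,1]$, and put $\phi_n=h(T_n)\mathbf 1\{\text{no alarm}\}$. Under $Q_{\mathbf 0}$, $\mathbb E\phi_n\to\mathbb Eh(G)$. Under $\widehat P$ we split the pairs as follows.

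- Pairs with $|t|>b'$ contribute $O(b'^{-2})$ for large $b'$, by Chebyshev's inequality and $|\Sigma t|\ge c|t|$.
- Discarded pairs, and exposed pairs with $|t|\le b'$, contribute $o(1)$.
- Retained pairs with $|t|\le b'$ contribute at most $\int\mathbb Eh(G+\Sigma t)\,\mu(dt)+o(1)$.

The last integral equals $\mathbb E[h(G)L_\mu(G)]$. Write $L_n=\widehat P/Q_{\mathbf 0}$. Since $[\gamma-L_n]^+\ge(\gamma-L_n)\phi_n$, letting $b'\to\infty$ and taking the supremum over $h$ yields
$$\liminf\mathbb E_{Q_{\mathbf 0}}[\gamma-L_n]^+\ge\mathbb E[\gamma-L_\mu]^+\qquad(\gamma>0). \tag{10}$$

For $\mathbb V$, take $\gamma=1$. Then $\mathbb E[1-L_\mu]^+\le\delta<1$, so $\mu\ne0$. Normalizing $\mu$ can only decrease this expectation.

For $\mathbb D$, insert (10) into (1) and apply Fatou's lemma. If $\mu$ had mass less than one, the integral would diverge at infinity. So $\mu$ has mass one and $\Delta(\mu)\le\delta$.

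In both cases we obtain a feasible measure in (2), and (9) gives $E\le\mathsf E_r(R,R_K)$. ∎

## IV. Achievability And The Role Of The Key

### A. Random Coding With A Mixture Of Types

The *ensemble of type $t$* draws symbols independently, choosing $x\ne0$ with probability $t_x/\sqrt n$. It is conditioned on the event that each symbol $x\ne0$ occurs $t_x\sqrt n\pm n^{3/8}$ times. This event has probability tending to one.

**Proposition 2.** Under (A1) and (A2), $\mathsf E(R,R_K)\ge\mathsf E_r(R,R_K)$ for all $R>0$ and $R_K\in[0,\infty]$. If $R_K=0$, one may take $K=1$.

The proof is in Appendix C. Together with Section III, it establishes Theorem 1(a) and (b).

### B. Proof Of Theorem 1(c)

Choose a probability vector $\lambda$ with $\lambda^{\mathsf T}A\lambda<0$, that is,
$$\bar B\triangleq\sum_{x,x'}\lambda_x\lambda_{x'}B(x,x')>2\sum_x\lambda_xB(0,x). \tag{11}$$
Rows of $A$ with $B(0,x)=0$ vanish. By continuity, we may therefore assume that $\lambda_x>0$ exactly when $B(0,x)>0$.

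Let $Q_0$ be uniform on $2k$ outputs. Obtain $Q_x$ by moving a small positive mass within the $x$th pair of outputs. Then $\Sigma$ is diagonal and positive, and the masses can be chosen so that $\Sigma_{xx}\lambda_x=cB(0,x)$ for every $x$.

Let $t_0$ be the multiple of $\lambda$ with $\|t_0\|=\theta$. The linear form $t_0^{\mathsf T}\Sigma t$ is a positive multiple of $E_0(1,t)$. Lemma 1, applied to $(1+\xi)t_0$ for each $\xi>0$, shows that every feasible $\mu$ has $\inf_{\operatorname{supp}\mu}E_0(1,t)\le E_0(1,t_0)$. Since $E_r(t,R)\le E_0(1,t)$ by (3),
$$\mathsf E_r(R,\infty)\le E_0(1,t_0)<|t_0|\bar B\qquad\text{for all }R. \tag{12}$$

Now take $t=c't_0$ with $c'<1$ close to one. Let the key select a composition according to the ensemble of type $t$, together with a uniform permutation of the coordinates. A long uniform key approximates this selection to any accuracy. The input then follows the ensemble, and $\mathbb M(\widehat P,Q_{\mathbf 0})\to\Delta(t)<\delta$ by Step 3 of Appendix C.

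Before the permutation, place an ordinary constant-composition code on the first $N=(|t|+o(1))\sqrt n$ positions. We use the expurgated bound [17, Ch. 10] in the following form. For every $\xi>0$, at all sufficiently small positive rates there are codes of composition $\lambda+o(1)$ with maximum error probability at most $e^{-N(\bar B-\xi)}$ for large $N$.

Thus $\mathsf E(R,\infty)\ge c'|t_0|(\bar B-\xi)$ for small $R$. For $c'$ near one and small $\xi$, this exceeds $E_0(1,t_0)$, and (12) completes the proof. ∎

## V. The Error Probability To Within A Constant Factor (Proof Of Theorem 2)

### A. Orthogonal Codes Are Optimal At Fixed Weight

Let $\Lambda$ and $\Lambda'$ be independent sums of $w$ independent copies of $\log(P_1/P_0)(Y)$, with $Y\sim P_1$ for $\Lambda$ and $Y\sim P_0$ for $\Lambda'$. Put
$$F_w(\lambda)=\Pr\{\Lambda'\ge\lambda\},\qquad u_w(M)=\mathbb E\min\{1,(M-1)F_w(\Lambda)\}.$$

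**Proposition 3.** Every binary code with $M$ words of weight at most $w$, of any length, has average error probability at least that of $M$ words of weight $w$ with disjoint supports under maximum likelihood decoding. The latter is at least $u_w(M)/4$.

*Proof.* Pad each word to weight $w$ with pulses on new coordinates, which the decoder may ignore. The probability of correct decoding is at most $M^{-1}\mathbb E_{P_{\mathbf 0}}\max_mL_m$, where
$$L_m=\prod_{j\in\mathcal S_m}\frac{P_1(Y_j)}{P_0(Y_j)}.$$
The $L_m$ are nondecreasing functions of the same independent nonnegative variables. Harris's inequality [15] states that decreasing events of independent variables are positively correlated. Hence
$$\Pr\{\max_mL_m\le v\}\ge\prod_m\Pr\{L_m\le v\}\qquad\text{for every }v.$$
Equality holds for disjoint supports, which therefore maximize $\mathbb E\max_mL_m$.

For disjoint supports, maximum likelihood decoding with uniform tie-breaking errs with probability at least $\frac12\mathbb E[1-(1-F_w(\Lambda))^{M-1}]$. This is at least $\frac12(1-e^{-1})u_w(M)$. ∎

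**Lemma 3.** If $(\log M)/w$ stays in a compact subset of $(0,r_c)\cup(r_c,D_P)$, then $u_w(M)\asymp U(w,M)$.

The proof is in Appendix D. We also need the derivatives of $U$ on such compact sets. The maximizer $\rho$ is a smooth function of $(\log M)/w$ and is bounded away from zero. Consequently, for large $w$,
$$c\le\frac{\partial(-\log U)}{\partial w}\le C,\qquad\Big|\frac{\partial\log U}{\partial\log M}\Big|\le C. \tag{13}$$

### B. Converse

Let $V$ be the weight of the codeword for a uniform key and message. The warden tests whether $\sum_j\mathbf a(Z_j)>\ell\chi_2/2$. By the Berry–Esseen theorem, the false-alarm probability is $Q(\Gamma)+O(1/\ell)$. At weight $v\le2\ell$, the detection probability is
$$f(v)+O(1/\ell),\qquad f(v)=Q(\Gamma-2\Gamma v/\ell).$$
The detection probability increases with $v$, since $\mathbf a(Z)$ is stochastically larger under $Q_1$ than under $Q_0$.

As $f(\ell)=Q(\Gamma)+\delta$, covertness implies $\mathbb Ef(\min\{V,2\ell\})\le f(\ell)+O(1/\ell)$. On $[0,2\ell]$ we have $f'\asymp1/\ell$, and so
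$$\mathbb E\min\{[V-\ell]^+,\ell\}\le C\,\mathbb E[\ell-V]^++C. \tag{14}$$

Set $w_0=\lceil\ell\rceil+c_1$, where $c_1>4C$ is a fixed integer. There must be an integer $0\le a\le w_0$ with
$$\Pr\{V\le w_0-a\}\ge\frac1{2(1+a)^2}.$$
Otherwise the left side of (14) would be at least $c_1/2$, while $\mathbb E[\ell-V]^+<1$. Some key therefore has $M'=\lceil M/(2(1+a)^2)\rceil$ codewords of weight at most $w_0-a$.

Let $a'=\min\{a,\lfloor\vartheta\ell\rfloor\}$, with $\vartheta>0$ small enough that Lemma 3 and (13) apply down to weight $w_0-a'$. Then $\log(M/M')=O(1+\log(1+a'))$. Proposition 3, Lemma 3 and (13) give
$$P^*_{\rm err}\gtrsim U(w_0-a',M')\gtrsim U(\ell,M)\,e^{ca'-C\log(1+a')}\gtrsim U(\ell,M).$$

### C. Achievability

We use pulse-position modulation (PPM) [18], with one pulse in each of $w$ blocks of length $m=\lfloor n/w\rfloor$. For $w\asymp\sqrt n$, [6, Theorem 1] states that a uniform PPM input induces the variational distance
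$$1-2Q\Big(\frac w2\sqrt{\chi_2/n}\Big)+O(n^{-1/2}).$$
This is at most $\delta$ for $w=\lfloor\ell\rfloor-c_2$ with a suitable constant $c_2$.

Let the key apply an independent uniform cyclic shift to each block. Every PPM codeword then becomes a uniform PPM input, and its error probability is unchanged.

Draw $2M$ PPM codewords independently, and use maximum likelihood decoding. Condition on the transmitted word and the outputs at its pulses. In each block, the output at a competitor's pulse has a law bounded pointwise by $(1+C/m)P_0$, independently across blocks. Thus the competitor is at least as likely as the transmitted word with probability at most $e^{Cw/m}F_w(\Lambda)$.

Since $w/m=O(1)$, the truncated union bound [19] gives average error probability $O(u_w(2M))$. Keep the better half of a good codebook. Lemma 3 and (13) yield $\epsilon^*(n,M)\lesssim U(\ell,M)$. ∎

## VI. Conclusion

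Under (A1)–(A3), the reliability function of keyless covert communication equals the random coding exponent (2) at all throughputs. The formula holds for all key throughputs and all wardens precisely when $A$ is copositive. For binary inputs under variational distance, the minimum error probability is determined up to a constant factor away from the critical throughput.

Two cases remain open. When $A$ is not copositive and the key throughput is positive, ordinary expurgated codes can be hidden on key-dependent supports, and we do not determine the exponent. We also do not treat a transmitter that has private randomness in addition to a limited key.

## Appendix A: Proof Of Lemma 1

The case $t_0=0$ is trivial. Otherwise fix $\gamma>0$, and let $L_t$ be the likelihood ratio of the point mass at $t$. The event $\mathcal A=\{L_{t_0}<\gamma\}$ has the form $\{\langle t_0,G\rangle<v\}$. For $t\in\operatorname{supp}\mu$,
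$$\mathbb E[L_t\mathbf 1_{\mathcal A}]=\Pr\{\langle t_0,G\rangle+t_0^{\mathsf T}\Sigma t<v\}\le\mathbb E[L_{t_0}\mathbf 1_{\mathcal A}].$$
Hence $\mathbb E[\gamma-L_\mu]^+\ge\mathbb E[(\gamma-L_\mu)\mathbf 1_{\mathcal A}]\ge\mathbb E[\gamma-L_{t_0}]^+$. Take $\gamma=1$ for $\mathbb V$, and use (1) for $\mathbb D$. ∎

## Appendix B: Proof Of Lemma 2

We symmetrize by Ramsey's theorem, following [13], [14]. For the $i$th word and $x\ne0$, let $v_i^x$ be $n^{-1/4}$ times the indicator vector of the positions holding $x$. Then $\|v_i^x\|_2^2\le b\triangleq|u|+1$. Put $N_{ii'}(x,x')=\langle v_i^x,v_{i'}^{x'}\rangle$.

Fix $\eta>0$ and an integer $h$. If $J$ is large enough, independently of $n$, Ramsey's theorem gives $2h$ words for which all matrices $N_{ii'}$ with $i<i'$ are entrywise within $\eta$ of one matrix $N$. Relabel these words $1,\dots,2h$.

Let $\bar v^x$ and $\hat v^x$ be the averages over the first $h$ and the last $h$ words. Then $\langle\bar v^x,\hat v^{x'}\rangle$ is within $\eta$ of $N(x,x')$. Also, $\|\bar v^x\|_2^2$ and $\|\hat v^x\|_2^2$ are at most $N(x,x)+\eta+b/h$. It follows that
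$$\|\bar v^x-\hat v^x\|_2^2\le4\eta+2b/h.$$
For any $\xi>0$, a suitable choice of $\eta$ and $h$ therefore puts $N_{12}$ entrywise within $\xi$ of the Gram matrix $\bar N(x,x')=\langle\bar v^x,\bar v^{x'}\rangle$.

The matrix $\bar N$ is a sum over coordinates of matrices $\lambda\lambda^{\mathsf T}$ with $\lambda\ge0$. Copositivity gives $\langle A,\bar N\rangle\ge0$. The Bhattacharyya distance between the first two words thus satisfies
$$B_{12}=\sqrt n\big(E_0(1,u)-\langle A,N_{12}\rangle+o(1)\big)\le\sqrt n\big(E_0(1,u)+O(\xi)+o(1)\big).$$

Let $H$ be the product distribution proportional to $\sqrt{P_{\mathbf x_1}P_{\mathbf x_2}}$, and let $S=\log(P_{\mathbf x_1}/P_{\mathbf x_2})$. Under $H$, the mean contribution to $S$ of a coordinate with inputs $(x,x')$ is antisymmetric in $(x,x')$.

The counts of $(x,x')$ and $(x',x)$ differ by $\sqrt n(O(\xi)+o(1))$. This holds for nonzero symbols because $\bar N$ is symmetric. It then holds for pairs containing $0$ because the two types agree up to $o(1)$. Since $\operatorname{Var}_HS=O(\sqrt n)$, we get $\mathbb E_H|S|\le\sqrt n(O(\xi)+o(1))$.

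By the midpoint identity used in [6, Lemma 1] and Jensen's inequality, the two error probabilities sum to at least
$$\sum_{\mathbf y}\min\{P_{\mathbf x_1}(\mathbf y),P_{\mathbf x_2}(\mathbf y)\}=e^{-B_{12}}\,\mathbb E_He^{-|S|/2}\ge e^{-B_{12}-\mathbb E_H|S|/2}.$$
Choosing $\xi$ small in terms of $\gamma$ proves the lemma. ∎

## Appendix C: Proof Of Proposition 2

*1) Reduction to finitely many types.* Let $\mu$ be feasible in (2), with value $E>0$. Then $0\notin\operatorname{supp}\mu$, so $L_\mu$ is not almost surely constant. For $0<\beta<1$, let $\mu_\beta$ be the image of $\mu$ under $t\mapsto\beta t$. With $G'$ an independent copy of $G$,
$$L_{\mu_\beta}(G)=\mathbb E\big[L_\mu(\beta G+\sqrt{1-\beta^2}\,G')\,\big|\,G\big].$$
The conditional law of the argument is equivalent to the law of $G$, and $L_\mu$ takes values on both sides of $1$. Jensen's inequality is therefore strict, and $\Delta(\mu_\beta)<\delta$.

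Condition $\mu_\beta$ on a large ball, and then approximate it weakly by finitely supported measures on its support. Dominated convergence applies at both steps, with the bounds $2L_{\mu_\beta}$ and $e^{C|G|}$ respectively. We obtain a measure $\nu$ with masses $\nu_i$ at finitely many types $t_i$, such that
$$\Delta(\nu)<\delta,\qquad D_Q(t_i)<R+R_K,\qquad E_r(t_i,R)\ge E'\triangleq\beta E-(1-\beta)R.$$
If $R_K=\infty$, replace it by a finite value that preserves these inequalities.

Put $M'=\lceil e^{R\sqrt n}\rceil$ and $K=\lceil e^{R_K\sqrt n}\rceil$. Independently for each key and message, draw a label $i$ with probability $\nu_i$ and then a codeword from the ensemble of type $t_i$.

*2) Reliability.* Let $\rho_i$ attain $E_r(t_i,R)$, and put $\alpha_i=1/(1+\rho_i)$. Among the codewords for its key, the decoder maximizes the score $q=P_{\mathbf x,\alpha_i}(\mathbf y)/P_{\mathbf 0}(\mathbf y)$, where $i$ is the label of $\mathbf x$. Ties count as errors.

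For fixed $\mathbf y$ and large $n$, the mean score of a competitor is at most
$$2\max_i\exp\Big(n^{-1/2}\sum_jb_i(y_j)\Big),\qquad b_i=\sum_xt_{i,x}\Big(\frac{P_{x,\alpha_i}}{P_0}-1\Big).$$
Each $b_i$ is bounded and has mean zero under $P_0$. Under any codeword of the ensemble, Hoeffding's inequality bounds this mean score by $2e^{n^{3/8}}$, except with probability $e^{-cn^{3/4}}$.

Markov's inequality and the union bound show that a transmitted word with label $i$ has mean error probability at most
$$e^{-cn^{3/4}}+(2M'e^{n^{3/8}})^{\rho_i}\,\mathbb E[q^{-\rho_i}].$$
Since $1-\alpha_i\rho_i=\alpha_i$, a pulse $x$ contributes the factor $e^{(1+\rho_i)\psi_x(\alpha_i)}$ to $\mathbb E[q^{-\rho_i}]$. The mean error probability is therefore at most $e^{-\sqrt n(E'-o(1))}$.

*3) Covertness of the ensemble.* Let $\bar P$ be the warden's distribution under the ensemble, and put $\bar L=\bar P/Q_{\mathbf 0}$. Without the conditioning on symbol counts, $\bar L$ would equal
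$$\sum_i\nu_i\prod_j\big(1+\langle t_i,\mathbf a(Z_j)\rangle/\sqrt n\big).$$
Under $Q_{\mathbf 0}$, this has bounded second moment and converges in law to $L_\nu(G)$, by Taylor expansion and the central limit theorem. The conditioning changes it by $o(1)$ in $L^1$ and increases it by at most a factor $2$. Thus $\bar L$ has both properties too, and $\mathbb M(\bar P,Q_{\mathbf 0})\to\Delta(\nu)$.

*4) Covertness of the codebook.* Let $(\mathbf X,\mathbf Z)$ be an ensemble input and its output. For every $\tau>0$, the soft covering bound (see [20]) states that
$$\mathbb E\,\mathbb V(\widehat P,\bar P)\le\Pr\{Q_{\mathbf X}(\mathbf Z)>\tau Q_{\mathbf 0}(\mathbf Z)\}+\tfrac12\sqrt{\tau/(M'K)}.$$
It follows by splitting at the threshold and bounding the lower part by its variance. Take $\tau=M'K/n$. Since $D_Q(t_i)<R+R_K$, the probability is at most $e^{-c\sqrt n}$, and the right side tends to zero.

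For the KL metric we also need uniform integrability. The function $\varphi(v)=\log^2(e+v)$ is increasing, concave and subadditive on $[0,\infty)$. With $L_n=\widehat P/Q_{\mathbf 0}$, Jensen's inequality over the other codewords gives
$$\mathbb E\,\mathbb E_{Q_{\mathbf 0}}[L_n\varphi(L_n)]\le\mathbb E\,\varphi\Big(\frac{Q_{\mathbf X}(\mathbf Z)}{M'KQ_{\mathbf 0}(\mathbf Z)}\Big)+\varphi\big(\mathbb E_{Q_{\mathbf 0}}\bar L^2\big).$$
The first term is at most $\varphi(1)+O(n)e^{-c\sqrt n}$, and the second is bounded.

*5) Expurgation.* By Markov's inequality, some codebook meets the bound of Step 2 and both bounds of Step 4 within a factor $4$. Call a pair *bad* if its error probability exceeds $n$ times the average. Delete the keys for which more than a fraction $n^{-1/2}$ of the messages are bad. At most a fraction $n^{-1/2}$ of the keys is deleted, so a single key survives. From each remaining key, delete exactly $\lfloor M'/\sqrt n\rfloor$ messages, including all the bad ones.

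The maximum error probability now has exponent at least $E'$. The new likelihood ratio $L_n'$ is at most $(1+o(1))L_n$, and both have mean one, so they differ by $o(1)$ in $L^1$. Hence $L_n'$ converges in law to $L_\nu$, and $L_n'\log L_n'$ is uniformly integrable. The covertness metric tends to $\Delta(\nu)<\delta$. Letting $\beta\uparrow1$ completes the proof. ∎

## Appendix D: Proof Of Lemma 3

Write $r(\alpha),d(\alpha),\psi(\alpha)$ for the quantities of Section III-A at $t=1$, so that $r_c=r(\frac12)$. The variance assumption gives $\psi''>0$. Let $\alpha$ range over a compact subset of $[\frac12,1)$, and define
$$I_j=[w\psi'(\alpha)+jb_0,\ w\psi'(\alpha)+(j+1)b_0),\qquad j\in\mathbb Z.$$
Let $p_j$ be the probability that the sum of $w$ log-likelihood ratios lies in $I_j$ under $P_{1,\alpha}$. For a sufficiently large constant $b_0$, the Berry–Esseen theorem gives $p_j\lesssim w^{-1/2}$ for all $j$, and $p_j\asymp w^{-1/2}$ for $|j|b_0\le2\sqrt w$.

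Undoing the tilt,
$$\Pr\{\Lambda'\in I_j\}\asymp p_je^{-wr(\alpha)-\alpha jb_0},\qquad \Pr\{\Lambda\in I_j\}\asymp p_je^{-wd(\alpha)+(1-\alpha)jb_0}.$$
Summing the first estimate shows that, for $\lambda\in I_j$,
$$F_w(\lambda)\lesssim w^{-1/2}e^{-wr(\alpha)-\alpha jb_0}.$$
The interval $I_{j+1}$ gives the matching lower bound when $|j|b_0\le\sqrt w$.

*Below the critical throughput*, take $\alpha=\frac12$. The factors involving $j$ cancel, so
$$u_w(M)\le M\,\mathbb EF_w(\Lambda)\lesssim Mw^{-1/2}e^{-w(r+d)}\sum_jp_j.$$
For $|j|b_0\le\sqrt w$ and large $w$, we have $MF_w\le1$ on $I_j$. These indices carry a constant share of $\sum_jp_j=1$, which gives the reverse bound. By (3), the resulting expression is $U(w,M)$.

*Above the critical throughput*, choose $\alpha$ so that $wr(\alpha)=\log M-\frac12\log w$. It stays in a compact subset of $(\frac12,1)$. Then
$$u_w(M)\lesssim w^{-1/2}e^{-wd(\alpha)}\sum_je^{(1-\alpha)jb_0}\min\{1,e^{-\alpha jb_0}\}.$$
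The series is uniformly bounded, and the term $j=0$ gives a matching lower bound. Finally,
$$wd(\alpha)=\mathcal E(w,M/\sqrt w)=\mathcal E(w,M)+\tfrac\rho2\log w+o(1),$$
so $u_w(M)\asymp U(w,M)$. ∎
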